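\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\f}{{\mathbf f}}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title{Transcendence of B\"ottcher values for moving polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen proved that a multiplicative combination of values of B\"ottcher coordinates of non-integrable polynomials of degree $d$, at algebraic points, is a root of unity or transcendental. We extend this to orbits along which the polynomial changes at every step. The $k$-th polynomial may be any monic polynomial of height $o(d^k)$ over a fixed number field, provided that the orbit has finite canonical height and the sequence does not imitate power maps or Chebyshev polynomials for arbitrarily long stretches. The result fails for $O(d^k)$. For real orbits we need only a necessary non-integrability condition, and we determine all multiplicative relations. As applications, we decide when the multiplicative canonical height of certain skew products is algebraic, and we prove multiplicative independence modulo algebraic numbers for growth constants of integer sequences with $x_{k+1}=x_k^2+O(x_k^{o(1)})$. An elementary argument with differential forms on curves replaces the Medvedev--Scanlon classification.
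\end{abstract}

\maketitle

\section{Introduction}
Silverman has conjectured that the non-zero values of the canonical height $\hat h_f$ of a rational function are transcendental, and has asked when $\hat H_f=\exp(\hat h_f)$ takes an algebraic value; see \cite[Section~1]{Ngu23}. For a polynomial $f$ of degree $d\geq 2$, the archimedean part of $\hat H_f$ is given by a B\"ottcher coordinate, a Laurent series $\phi_f(z)=\lambda z+O(1)$ with $\lambda\neq 0$ and $\phi_f(f(z))=\phi_f(z)^d$. Call $f$ \emph{non-integrable} if it is not linearly conjugate to $z^d$ or to $\pm C_d$, where $C_d$ is the Chebyshev polynomial. Nguyen answered Silverman's question for polynomials by means of the following result \cite[Theorem~1.4]{Ngu23}.

\begin{theorem}[Nguyen]\label{thm:Nguyen}
Let $f_1,\ldots,f_r\in\Qbar[z]$ be non-integrable of degree $d$, and let $a_i$ be an algebraic number in a functional domain of convergence of $\phi_{f_i}$. For integers $n_1,\ldots,n_r$, the product $\prod_i\phi_{f_i}(a_i)^{n_i}$ is a root of unity or transcendental.
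\end{theorem}

The case $r=1$ goes back to Becker--Bergweiler \cite{BB93}. Xie \cite[Theorem~1.13]{Xie24} determined when the product is a root of unity, and he reports that Bell and Nguyen obtained this independently. The proofs in \cite{Ngu23,Xie24} follow one orbit of one map along a fixed analytic variety, and they conclude with the classification of invariant subvarieties due to Medvedev--Scanlon \cite{MS14}.

Our purpose is to show that the polynomials need not be fixed, nor obey any rule. Throughout the paper $(d_k)_{k\geq 0}$ is a bounded sequence of integers $d_k\geq 2$. We put $\bar d=\max_k d_k$ and $N_k=d_0\cdots d_{k-1}$, and $K\subset\C$ is a number field. We write $h$ for the absolute logarithmic Weil height. The height of a non-zero polynomial is the projective height of its coefficients.

\begin{definition}
A sequence $\f=(f_k)_{k\geq0}$ of monic polynomials $f_k\in K[z]$ with $\deg f_k=d_k$ is \emph{slow} if $h(f_k)=o(N_k)$. The orbit of $a\in K$ is given by $x_0=a$ and $x_{k+1}=f_k(x_k)$. The pair $(\f,a)$ is \emph{admissible} if $\f$ is slow and $h(x_k)=O(N_k)$. A \emph{B\"ottcher value} of $(\f,a)$ is a complex number $\theta$ such that $|\theta|>1$ and $x_k/\theta^{N_k}\to 1$.
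\end{definition}

For slow $\f$, the bound $h(x_k)=O(N_k)$ is automatic if $\sum_k h(f_k)/N_k<\infty$, or if all coefficients are integral outside a finite set of places. A B\"ottcher value exists unless $\log^+|x_k|=o(N_k)$, and it is unique up to a root of unity. See Section~\ref{sec:prelim}.

Integrability is defined as follows. There is a unique sequence of Laurent polynomials $L_k(z)=z+\beta_k+\gamma_k/z$ such that, for every $k$,
\begin{equation}\label{eq:R}
R_k(z):=f_k(L_k(z))-L_{k+1}(z^{d_k})=O(z^{d_k-3})\quad\text{as $z\to\infty$}.
\end{equation}
Indeed, the coefficient of $z^{d_k-1}$ determines $\beta_k$ from $f_k$. The coefficient of $z^{d_k-2}$ then determines $\gamma_k$ from $f_k$ and $\beta_{k+1}$. Thus $\beta_k$ and $\gamma_k$ are polynomials over $\Q$ in the coefficients of $f_k$ and $f_{k+1}$.

\begin{definition}
An index $k$ is \emph{integrable} for $\f$ if $R_k=0$. The sequence $\f$ is \emph{integrable} if all large indices are integrable, and \emph{non-integrable} otherwise. It is \emph{uniformly non-integrable} if its runs of consecutive integrable indices have bounded length.
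\end{definition}

For example, when $f_k=z^2+c_k$ for all $k$, the index $k$ is integrable exactly when $c_{k+1}=-c_k^2/2$. Our main result is:

\begin{theorem}\label{thm:main}
Let $(\f_1,a_1),\ldots,(\f_r,a_r)$ be admissible pairs with B\"ottcher values $\theta_1,\ldots,\theta_r$. Assume one of the following:
\begin{itemize}
\item[(i)] every $\f_i$ is uniformly non-integrable;
\item[(ii)] every $\f_i$ is non-integrable, and either $K\subset\R$ or $r=1$.
\end{itemize}
Then for all integers $n_1,\ldots,n_r$, the number $\theta_1^{n_1}\cdots\theta_r^{n_r}$ is a root of unity or transcendental.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:Nguyen} is the case of constant sequences in (i). Conjugating by $z\mapsto\lambda z$ makes $f$ monic, and $\phi_f(a)$ is then a B\"ottcher value in our sense. Here $L_k=L$ does not depend on $k$. The identity $f(L(z))=L(z^d)$ would make $f$ conjugate to $z^d$ or $\pm C_d$, so no index is integrable.
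\end{remark}

\begin{remark}
The condition $h(f_k)=o(N_k)$ cannot be relaxed to $O(N_k)$. The sequence $f_k=z^2+2^{2^k+1}-2$ has no integrable index, but the orbit of $1$ is $x_k=2^{2^k}-1$, with B\"ottcher value $2$. Non-integrability is also necessary, because B\"ottcher values of integrable slow sequences are algebraic (Lemma~\ref{lem:value}).
\end{remark}

In the real case we can describe all relations. By a \emph{polynomial curve} we mean a plane curve over $\Qbar$ parametrized by two non-constant polynomials. The degree and height of a curve are those of its irreducible equation. We write $\f_i=(f_{i,k})_k$ and denote the orbit of $a_i$ by $(x_{i,k})_k$.

\begin{theorem}\label{thm:relations}
Let $(\f_1,a_1),\ldots,(\f_r,a_r)$ be admissible pairs with B\"ottcher values $\theta_1,\ldots,\theta_r$, where every $\f_i$ is non-integrable.
\begin{itemize}
\item[(a)] If $K\subset\R$ and the $\theta_i$ are pairwise multiplicatively independent, then $\theta_1^{n_1}\cdots\theta_r^{n_r}$ is transcendental for every non-zero $(n_1,\ldots,n_r)\in\Z^r$.
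\item[(b)] The numbers $\theta_1$ and $\theta_2$ are multiplicatively dependent if and only if, for all large $k$, the point $(x_{1,k},x_{2,k})$ lies on a polynomial curve $\Gamma_k$ of bounded degree and height $o(N_k)$ such that $(f_{1,k},f_{2,k})(\Gamma_k)=\Gamma_{k+1}$.
\end{itemize}
\end{theorem}

The first application extends \cite[Corollary~1.6]{Ngu23}. When the $f_k$ come from a finite set, the height below is Kawaguchi's canonical height for random iterations \cite{Kaw07}.

\begin{corollary}\label{cor:height}
Let $\f$ be a slow sequence whose coefficients are integral outside a finite set of places of $K$, and let $a\in K$. Then $\hat H_{\f}(a)=\exp(\lim_k h(x_k)/N_k)$ exists, and it is algebraic if $\f$ is integrable. Suppose that $\f$ is uniformly non-integrable, or that $\f$ is non-integrable and $K$ is totally real. Then $\hat H_{\f}(a)$ is algebraic if and only if
\begin{equation}\label{eq:noarch}
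\log^+|\sigma(x_k)|=o(N_k)\quad\text{for every embedding $\sigma:K\to\C$}.
\end{equation}
\end{corollary}

For sequences driven by a polynomial map, uniformity is automatic. This answers the analogue of Silverman's question for a class of maps in every dimension.

\begin{corollary}\label{cor:skew}
Let $F(b,z)=(g(b),f(b,z))$ be a polynomial self-map of $\A^n\times\A^1$ over $K$. Suppose that $f$ is monic of degree $d\geq 2$ in $z$ and that $\deg(g^{\circ m})<d^m$ for some $m$. Let $(b,a)\in K^{n+1}$ and $f_k(z)=f(g^{\circ k}(b),z)$. Then
$$\exp\Big(\lim_{k\to\infty}d^{-k}h\big(F^{\circ k}(b,a)\big)\Big)$$
is algebraic if and only if $(f_k)$ is integrable or the orbit of $a$ under $(f_k)$ satisfies \eqref{eq:noarch}.
\end{corollary}

The last application concerns doubly exponential sequences of the kind studied by Aho--Sloane \cite{AS73}. The growth constant of a single integer sequence can be approached through the theorem of Corvaja--Zannier \cite{CZ04} on powers of algebraic numbers; see Wagner--Ziegler \cite{WZ21} and Dubickas \cite{Dub22}. We treat any number of them at once.

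\begin{corollary}\label{cor:quadratic}
For $1\leq i\leq r$, let $(x_{i,k})_k$ be a sequence of positive integers tending to infinity such that $c_{i,k}=x_{i,k+1}-x_{i,k}^2$ satisfies $\log^+|c_{i,k}|=o(\log x_{i,k})$. Suppose that no sequence $(c_{i,k})_k$ is eventually $0$ or eventually $-2$, and that no two of the sequences $(x_{i,k})_k$ eventually agree up to a shift of the index. Put $\theta_i=\lim_k x_{i,k}^{1/2^k}$. Then $\theta_1^{n_1}\cdots\theta_r^{n_r}$ is transcendental for every non-zero $(n_1,\ldots,n_r)\in\Z^r$.
\end{corollary}

\begin{example}
Start from $2$ and, at the $k$-th step, square and add $k$. Do the same with $k!$, and with the $k$-th prime, in place of $k$. Every non-trivial product of integer powers of the three growth constants is transcendental.
\end{example}

We now describe the proof. The auxiliary polynomial comes from the dimension count in \cite{Ngu23}, which is a form of Mahler's method. Since there is no fixed analytic function, we construct a new polynomial for each $k$. Its degree is bounded and its height is $o(N_k)$. The use of Mahler's method along a chain of equations goes back to Loxton--van der Poorten \cite{LvdP77}, and our height condition is modelled on Vojta's moving targets \cite{Voj96}.

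The construction places the $k$-th point of the orbit on a hypersurface that depends on $k$. Elimination then produces long chains of hypersurfaces of bounded degree, each mapping onto the next. None of them need be invariant under any map. We cut them down to curves and apply the Riemann--Hurwitz formula, as is familiar for invariant curves. The additional observation is that a third variable, or a variable evolving by power maps, gives differential forms on these curves that are compatible with the maps. Such forms force integrability. For fixed polynomials, geometric treatments of related statements can be found in \cite{Xie24} and in Saleh--Yap \cite{SY26}. Apart from the Riemann--Hurwitz formula and basic properties of heights and resultants, the paper is self-contained.

\section{Notations and preliminary results for sequences of polynomials}\label{sec:prelim}
\subsection{Heights}
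Asymptotic notation refers to $k\to\infty$, possibly within an infinite set of indices, and $\Log$ is the principal logarithm. Since $(d_k)$ is bounded, $o(N_{k+j})$ and $o(N_k)$ have the same meaning for fixed $j$. We use the standard estimates of \cite[Chapter~1]{BG06}. One of them is $h(x_{k+1})\leq d_kh(x_k)+h(f_k)+O(1)$, which gives $h(x_k)=O(N_k)$ when $\sum_k h(f_k)/N_k<\infty$. Another is Liouville's inequality
\begin{equation}\label{eq:Liouville}
\big|\log|\alpha|\big|\leq[\Q(\alpha):\Q]\,h(\alpha)\qquad(\alpha\in\Qbar^*).
\end{equation}
In particular, $h(x_k)\gg N_k$ for any orbit having a B\"ottcher value.

A family $(P_k)$ of non-zero polynomials over $\Qbar$ is called \emph{small} if the degrees are bounded and $h(P_k)=o(N_k)$. Smallness is preserved by taking factors, Galois conjugates and non-zero resultants. It is also preserved by substituting members of slow sequences, with indices $k+O(1)$, for the variables. Hence:
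\begin{itemize}
\item[(E1)] For large $k$, a small polynomial in one variable has no root of height $\gg N_k$.
\item[(E2)] If two coprime small polynomials $P_k,P'_k$ in $X_1,\ldots,X_s$ vanish at a point, then so does a small polynomial in $X_1,\ldots,X_{s-1}$ of degree at most $\deg P_k\deg P'_k$.
\end{itemize}
In (E2) we take the resultant in $X_s$, unless one of $P_k,P_k'$ is already free of $X_s$.

\subsection{B\"ottcher values}
In this subsection $\f$ is slow and $(x_k)$ is the orbit of $a\in K$.

\begin{lemma}\label{lem:local}
Let $v$ be a place of $K$ for which $\log^+|x_k|_v$ is not $o(N_k)$. If $v$ is finite, then $|x_{k+1}|_v=|x_k|_v^{d_k}>1$ for large $k$. If $v$ is given by an embedding $\sigma:K\to\C$, then $(\sigma(\f),\sigma(a))$ has a B\"ottcher value.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $\log|x_k|_v>2\delta N_k$ for infinitely many $k$. The coefficients of $f_j$ have absolute value at most $\exp(o(N_j))$. So if $j$ is large and $\log|x_j|_v\geq\delta N_j$, then $y_j=x_{j+1}/x_j^{d_j}$ satisfies $|y_j-1|_v\leq\exp(-\delta N_j/2)$. We also have
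$$\frac{\log|x_{j+1}|_v}{N_{j+1}}=\frac{\log|x_j|_v}{N_j}+\frac{\log|y_j|_v}{N_{j+1}}.$$
Starting from a large $k$ as above, induction shows that both estimates hold for all $j\geq k$. For finite $v$ this gives $|y_j|_v=1$. For archimedean $v$, take
$$\theta=\sigma(x_k)^{1/N_k}\exp\Big(\sum_{j\geq k}\frac{\Log\sigma(y_j)}{N_{j+1}}\Big).\qedhere$$
\end{proof}

Suppose that $(\f,a)$ has a B\"ottcher value $\theta$. The numbers $\beta_k,\gamma_k\in K$ have height $o(N_k)$. Hence, for large $k$, the equation $L_k(w)=x_k$ has a solution $w_k$ with $w_k/x_k\to1$. It has degree at most $2$ over $K$, and $h(w_k)=O(N_k)$ if the pair is admissible. Put
$$\epsilon_k=\Log(x_k/\theta^{N_k})\quad\text{and}\quad\delta_k=\Log(w_k/\theta^{N_k}).$$

\begin{lemma}\label{lem:value}
The following hold.
\begin{itemize}
\item[(a)] We have $|\epsilon_k|\leq|\theta|^{-N_k/2}$ for large $k$, and $\theta$ is unique up to a root of unity.
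\item[(b)] If $\f$ is integrable, then $\theta$ is algebraic.
\item[(c)] If $\f$ is non-integrable and $k^*$ is the least non-integrable index $\geq k$, then
$$\log|\delta_k|=-(\nu+o(1))N_{k^*}\log|\theta|$$
for an integer $\nu=\nu_{k^*}$ with $3\leq\nu\leq2\bar d$.
\end{itemize}
\end{lemma}
\begin{proof}
For any sequence with $z_k/\theta^{N_k}\to1$, telescoping gives
\begin{equation}\label{eq:telescope}
\Log\frac{z_k}{\theta^{N_k}}=-\sum_{j\geq k}\frac{N_k}{N_{j+1}}\Log\frac{z_{j+1}}{z_j^{d_j}}\qquad\text{for large $k$}.
\end{equation}
For $z_j=x_j$ the $j$-th term has absolute value at most $|\theta|^{-N_j+o(N_j)}$. If $\theta'$ is another B\"ottcher value and $z_j=\theta'^{N_j}$, every term vanishes. This proves (a).

Now take $z_j=w_j$. By \eqref{eq:R},
$$R_j(w_j)=L_{j+1}(w_{j+1})-L_{j+1}(w_j^{d_j})=(w_{j+1}-w_j^{d_j})(1+o(1)).$$
So the $j$-th term of \eqref{eq:telescope} vanishes when $j$ is integrable, and (b) follows. For other $j$, the highest exponent in $R_j$ is $d_j-\nu_j$ with $3\leq\nu_j\leq2d_j$. By \eqref{eq:Liouville}, the non-zero coefficients of $R_j$ have absolute value $\exp(o(N_j))$. Thus the $j$-th term has absolute value $|\theta|^{-(\nu_j+o(1))N_j}$. Since $\nu_{k^*}N_{k^*}\leq 2N_{k^*+1}$, while $\nu_jN_j\geq3N_j$ for $j>k^*$, the term $j=k^*$ dominates the rest of the sum. This proves (c).
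\end{proof}

\subsection{Polynomial curves}
The normalization of a polynomial curve $\Gamma$ is $\A^1$, so $\Gamma$ has a birational polynomial parametrization $(A,B)$. Write $\deg A=\nu p$ and $\deg B=\nu q$ with $p,q$ coprime. We call $(p,q)$ the \emph{type} of $\Gamma$ and put
$$\kappa(\Gamma)=\lim_{z\to\infty}A(z)^q/B(z)^p.$$
If $f$ and $g$ are monic of the same degree $d$, then $(f,g)(\Gamma)$ is a polynomial curve of the same type and
\begin{equation}\label{eq:kappa}
\kappa\big((f,g)(\Gamma)\big)=\kappa(\Gamma)^d.
\end{equation}

\begin{lemma}\label{lem:curve}
Consider two admissible pairs with B\"ottcher values $\theta_1,\theta_2$, and put $\vartheta=\min(|\theta_1|,|\theta_2|)$. For $k$ in an infinite set, suppose that $(x_{1,k},x_{2,k})$ lies on a polynomial curve $\Gamma_k$ of type $(p,q)$, degree at most $S$ and height $o(N_k)$. Then for large $k$, the number $\kappa_k=\kappa(\Gamma_k)$ lies in $K$, has height $o(N_k)$, and satisfies
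$$\big|\Log\big((\theta_1^q\theta_2^{-p})^{N_k}/\kappa_k\big)\big|\leq\vartheta^{-N_k/(3S)}.$$
\end{lemma}
\begin{proof}
Every conjugate of $\Gamma_k$ over $K$ contains $(x,y)=(x_{1,k},x_{2,k})$. By (E1) and (E2), $\Gamma_k$ is therefore defined over $K$ for large $k$. Its equation is the resultant in $z$ of $A(z)-X$ and $B(z)-Y$. Since the resultant is isobaric, this equation is a constant multiple of
$$(X^q-\kappa_kY^p)^{\nu}+\sum_{ip+jq<\nu pq}c_{ij}X^iY^j.$$
So $\kappa_k$ and the $c_{ij}$ lie in $K$ and have height $o(N_k)$. With $M=\max(|x|^{1/p},|y|^{1/q})$ we obtain
$$|x^q-\kappa_ky^p|\leq\exp(o(N_k))M^{pq-1/\nu}\leq\exp(o(N_k))\,|x|^{-1/S}\max(|x^q|,|\kappa_ky^p|).$$
Now apply Lemma~\ref{lem:value}(a).
\end{proof}

\subsection{Chains of hypersurfaces}
The next result takes the place of the Medvedev--Scanlon classification. Heights play no role in it.

\begin{proposition}\label{prop:chain}
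Let $\f_1,\ldots,\f_s$ be sequences of monic polynomials over $\Qbar$ with $\deg f_{i,j}=d_j$, and put $F_j=(f_{1,j},\ldots,f_{s,j})$. Let $S$ and $\ell$ be positive integers with $2^\ell>6S^3$. Suppose that $j_0\geq\ell$ is a non-integrable index for $\f_1$, and put $j_1=j_0+\ell+3$. For $0\leq j\leq j_1+\ell$, let $H_j\subset\A^s$ be a hypersurface over $\Qbar$ with irreducible equation $P_j$ of degree at most $S$, such that $F_j(H_j)=H_{j+1}$ for $j<j_1+\ell$. If $P_0$ involves $X_1$ and $X_2$, then:
\begin{itemize}
\item[(a)] the $P_j$ involve no other variable;
\item[(b)] $f_{2,j}\neq z^{d_j}$ for some $j<j_1+\ell$;
\item[(c)] $P_{j_1}(X_1,X_2)=0$ is a polynomial curve.
\end{itemize}
\end{proposition}
\begin{proof}
The polynomial $P_j$ involves $X_i$ exactly when the other coordinates are algebraically independent on $H_j$. So all the $P_j$ involve the same variables.

Choose $u_0\in H_0(\C)$ generic over $\Qbar$, and let $u_j=(u_{1,j},\ldots,u_{s,j})\in H_j$ be its successive images, which are also generic. Let $\Gamma_j$ be the Zariski closure of $(u_{1,j},u_{2,j})$ over the algebraic closure of $\Q(u_{3,0},\ldots,u_{s,0})$. It is a component of the plane curve $P_j(X_1,X_2,u_{3,j},\ldots,u_{s,j})=0$, so it has degree at most $S$. Let $Z_j$ be its smooth projective model over $\C$. The coordinates $X_1,X_2$ give non-constant functions $A_j,B_j$ on $Z_j$, and there are morphisms $Q_j:Z_j\to Z_{j+1}$ with
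$$f_{1,j}\circ A_j=A_{j+1}\circ Q_j\quad\text{and}\quad f_{2,j}\circ B_j=B_{j+1}\circ Q_j.$$
Comparing degrees, we see that
\begin{equation}\label{eq:degree}
\deg(Z_j\to Z_{j'})\geq2^{j'-j}/S>6S^2\quad\text{whenever $j'\geq j+\ell$}.
\end{equation}

We define a rational differential $\omega_j$ on $Z_j$. If (a) fails, say because $X_3$ is involved, put
$$\omega_j=\frac{\partial_1P_j}{\partial_3P_j}\,dA_j.$$
Neither partial derivative vanishes at $u_j$, so $\omega_j$ is defined and non-zero. Write $P_{j+1}\circ F_j=P_jU_j$. On $H_j$ we have $(\partial_iP_{j+1}\circ F_j)f_{i,j}'=U_j\,\partial_iP_j$, and hence $Q_j^*\omega_{j+1}=f'_{3,j}(u_{3,j})\,\omega_j$. If (a) holds and (b) fails, put $\omega_j=dB_j/B_j$, so that $Q_j^*\omega_{j+1}=d_j\omega_j$. If (a) and (b) both hold, put $\omega_j=0$. In all cases $Q_j^*\omega_{j+1}$ equals $\omega_j$ times a non-zero constant, and the polar divisor of $\omega_j$ has degree at most $S^2+2S\leq 3S^2$.

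Let $\Sigma_j\subset Z_j$ be the non-empty set of poles of $A_j$, $B_j$ and $\omega_j$. At a point of ramification index $e$, a differential of order $n$ pulls back to one of order $e(n+1)-1$. Therefore $\Sigma_j=Q_j^{-1}(\Sigma_{j+1})$. The integers
$$\chi_j=2\,\mathrm{genus}(Z_j)-2+|\Sigma_j|$$
are at most $6S^2$, and the Riemann--Hurwitz formula gives $\chi_0\geq\deg(Z_0\to Z_j)\chi_j$. By \eqref{eq:degree}, $\chi_j\leq0$ for $j\geq\ell$. For these $j$, the curve $Z_j$ has genus $0$ and $|\Sigma_j|\leq2$.

We claim that $|\Sigma_{j_1}|=1$. Otherwise $|\Sigma_j|=2$ for $j_0\leq j\leq j_1$. For these $j$ we can choose coordinates in which $\Sigma_j=\{0,\infty\}$, the maps $Q_j$ with $j<j_1$ are positive powers of $z$, and the pole order of $A_j$ at $\infty$ is at least its pole order at $0$. Thus $A_j$ is a Laurent polynomial with leading term $c_jz^{m_j}$ and exponents in $[-m_j,m_j]$, where $1\leq m_j\leq S$.

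Let $j_0\leq j\leq j_0+3$, let $\Delta=\deg(Z_j\to Z_{j_1})$, and let $G=f_{1,j_1-1}\circ\cdots\circ f_{1,j}$. Consider the series $\phi=G^{1/\deg G}\in z+\C[[1/z]]$. From $G(A_j(z))=A_{j_1}(z^\Delta)$ we get $\phi(A_j(z))=c_jz^{m_j}(1+O(z^{-\Delta}))$. If $\psi\in z+\C[[1/z]]$ is the compositional inverse of $\phi$, this says that
$$A_j(z)=\psi(c_jz^{m_j})+O(z^{m_j-\Delta}).$$
By \eqref{eq:degree} we have $\Delta>2m_j$, so only the exponents $m_j,0,-m_j$ can occur in $A_j$. In other words, $A_j(z)=L'_j(c_jz^{m_j})$ with $L_j'(z)=z+\beta'_j+\gamma'_j/z$. Comparing leading terms in $f_{1,j}\circ A_j=A_{j+1}\circ Q_j$, we deduce that
$$f_{1,j}(L'_j(z))=L'_{j+1}(z^{d_j})\quad\text{for $j_0\leq j\leq j_0+2$}.$$
By the computation following \eqref{eq:R}, these three identities force $L'_{j_0}$ and $L'_{j_0+1}$ to be the Laurent polynomials $L_{j_0}$ and $L_{j_0+1}$ attached to $\f_1$. Then $j_0$ is integrable, a contradiction. The claim is proved.

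Consequently $|\Sigma_j|=1$ for all $j\geq j_1$. Suppose that (a) or (b) fails. Then $\omega_{j_1+\ell}$ is a non-zero differential on a curve of genus $0$ with a single pole, which must have order at least $2$. The map $Z_{j_1}\to Z_{j_1+\ell}$ is totally ramified over this pole. By \eqref{eq:degree}, $\omega_{j_1}$ has a pole of order greater than $6S^2$, which is impossible. Hence (a) and (b) hold, and (c) follows from the claim.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:relations}}
Removing a factor from a product of B\"ottcher values will in general leave only an approximate relation. We therefore work with the following notion.

\begin{definition}
An \emph{approximation} to $\Theta\in\C^*$ is a family $(\xi_k)_{k\in\cK}$ of non-zero algebraic numbers of bounded degree, indexed by an infinite set $\cK$ of positive integers, such that
$$h(\xi_k)=O(N_k)\quad\text{and}\quad N_k^{-1}\log|\Theta^{N_k}/\xi_k-1|\to-\infty.$$
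\end{definition}

Approximations with the same index set can be multiplied and divided. By \eqref{eq:Liouville}, an approximation to $1$ is eventually equal to $1$.

In the next three results, $r\geq1$, the pairs $(\f_i,a_i)$ are admissible with B\"ottcher values $\theta_i$, the integers $n_1,\ldots,n_r$ are non-zero, and $\Theta=\prod_i\theta_i^{n_i}$. We put $n=(n_1,\ldots,n_r)$, $|n|=\sum_i|n_i|$ and $\vartheta=\min_i|\theta_i|$.

\begin{lemma}\label{lem:aux}
Let $(\xi_k)_{k\in\cK}$ be an approximation to $\Theta$ with $[\Q(\xi_k):\Q]\leq D$ and $h(\xi_k)\leq CN_k$. For large $k\in\cK$, there is a small polynomial in $X_1,\ldots,X_{r+1}$ vanishing at $(x_{1,k},\ldots,x_{r,k},\xi_k)$. Its degree is bounded in terms of $C$, $D$, $n$ and the pairs alone. If $h(\xi_k)=o(N_k)$, it can be taken free of $X_{r+1}$.
\end{lemma}
\begin{proof}
Let $\mu>|n|$ be an integer to be chosen later, let $L=\mu^r$, and fix $J$ with $2^J\geq2\mu L$. Put $\rho=N_{k+J}/N_k$, which is bounded, and
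$$G_i(t)=t^\rho\,(f_{i,k+J-1}\circ\cdots\circ f_{i,k})(1/t),\qquad\Phi(t_1,\ldots,t_r)=\prod_{i=1}^rG_i(t_i)^{n_i/\rho}.$$
The polynomials $G_i\in K[t]$ are small and $G_i(0)=1$. So $\Phi$, normalized by $\Phi(0)=1$, is holomorphic and bounded by $2^{|n|}$ on a polydisc of radius $\exp(-o(N_k))$. Each of its Taylor coefficients lies in $K$ and has height $o(N_k)$.

Let $\tau=(1/x_{1,k},\ldots,1/x_{r,k})$, and let $\epsilon_{i,k}$ be the quantity $\epsilon_k$ of the $i$-th pair. Then $G_i(\tau_i)=\exp(\epsilon_{i,k+J}-\rho\epsilon_{i,k})$, so that
$$\Phi(\tau)=\Theta^{N_k}\tau^n\exp\Big(\sum_in_i\epsilon_{i,k+J}/\rho\Big)$$
for large $k$. By Lemma~\ref{lem:value}(a),
\begin{equation}\label{eq:close}
|\Phi(\tau)-\xi_k\tau^n|\ll\vartheta^{-\mu LN_k}.
\end{equation}

Since $(L+1)^{r+1}>(\mu L)^r$, there is a non-zero $P\in K[t_1,\ldots,t_r,W]$, of degree at most $L$ in each variable, such that $P(t,\Phi(t))$ has no term of total degree less than $\mu L$. By Cramer's rule we may take $P$ small.

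When $h(\xi_k)=o(N_k)$ we modify $P$. Write $n=n^+-n^-$ with non-negative vectors of disjoint supports, and put $V=Wt^{n^-}-\xi_kt^{n^+}$. This polynomial is irreducible. The series $V(t,\Phi(t))$ contains the monomial $t^{n^-}$, so its order is at most $|n|$. Divide $P$ by the highest power of $V$ that divides it; the exponent is at most $L$. For the new $P$, the Laurent polynomial $P(t,\xi_kt^n)$ is non-zero.

In both cases $P$ is small, its coefficients lie in $K(\xi_k)$, and $P(t,\Phi(t))$ has order at least $(\mu-|n|)L$. Scale $P$ so that one coefficient is $1$. By \eqref{eq:Liouville}, its coefficients have absolute value at most $\exp(o(N_k))$. The Schwarz lemma and \eqref{eq:close} now give
$$\log|P(\tau,\xi_k\tau^n)|\leq-(\mu-|n|)LN_k\log\vartheta+o(N_k).$$
On the other hand, $P(\tau,\xi_k\tau^n)$ has degree at most $D[K:\Q]$ and height at most $C'LN_k+o(N_k)$, where $C'$ depends only on $C$, $n$ and the pairs. Choose $\mu$ with $(\mu-|n|)\log\vartheta>C'D[K:\Q]$. Then \eqref{eq:Liouville} forces $P(\tau,\xi_k\tau^n)=0$ for large $k$.

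Finally, substitute $t_i=1/X_i$ and $W=X_{r+1}\prod_iX_i^{-n_i}$ in $P$ and clear denominators. If $h(\xi_k)=o(N_k)$, also set $X_{r+1}=\xi_k$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $(\xi_k)_{k\in\cK}$ be an approximation to $\Theta$. Suppose there is $m$ such that, for each $j\geq0$ and all large $k\in\cK$, every $\f_i$ has a non-integrable index in $[k+j,k+j+m]$. Then there exist indices $i\neq i'$, positive integers $p,q$, and approximations $(\xi'_k)$ to $\Theta$ and $(\kappa_k)$ to $\theta_i^q\theta_{i'}^{-p}$, with a common index set, such that
$$h(\kappa_k)=o(N_k)\quad\text{and}\quad\liminf\frac{h(\xi'_k)}{N_k}\geq\liminf\frac{h(\xi_k)}{N_k}.$$
In particular, $r\geq2$ and $|\theta_i|^q=|\theta_{i'}|^p$.
\end{proposition}
\begin{proof}
Shrinking $\cK$, we may assume that $h(\xi_k)/N_k$ has a limit $\lambda$. Put $\xi_{k,j}=\xi_k^{N_{k+j}/N_k}$. If $\lambda=0$, let
$$y_{k,j}=(x_{1,k+j},\ldots,x_{r,k+j})\quad\text{and}\quad F_k=(f_{1,k},\ldots,f_{r,k}).$$
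If $\lambda>0$, append the coordinate $\xi_{k,j}$ to $y_{k,j}$ and the component $z^{d_k}$ to $F_k$. In both cases $F_{k+j}(y_{k,j})=y_{k,j+1}$, and every coordinate of $y_{k,j}$ has height $\gg N_k$.

Consider the following property of a positive integer $s$: there is $S$ such that, for each fixed $j\geq0$ and all large $k\in\cK$, a small polynomial $P_{k,j}(X_1,\ldots,X_s)$ of degree at most $S$ vanishes at $y_{k,j}$. For fixed $j$, the numbers $\xi_{k,j}$, indexed by $k+j$, form an approximation to $\Theta$ with constants $C,D$ independent of $j$. So Lemma~\ref{lem:aux} shows that the property holds when $s$ is the total number of coordinates. Take $s$ minimal, fix a corresponding $S$, and take the $P_{k,j}$ irreducible. By (E1), $P_{k,j}$ involves at least two variables when $k$ is large.

We claim that for every $J\geq1$ there is $j\geq0$ such that
\begin{equation}\label{eq:divides}
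P_{k,l}\ \text{divides}\ P_{k,l+1}\circ F_{k+l}\quad\text{for all $l$ with $j\leq l<j+J$}
\end{equation}
holds for infinitely many $k\in\cK$. Suppose this fails for some $J$. Then for each $j$ and all large $k$, the two polynomials in \eqref{eq:divides} are coprime for some such $l$. Both vanish at $y_{k,l}$. Apply (E2) and compose the result with $F_{k+l-1}\circ\cdots\circ F_{k+j}$. We get a small polynomial in $X_1,\ldots,X_{s-1}$, of degree at most $\bar d^JS^2$, that vanishes at $y_{k,j}$. This contradicts the minimality of $s$.

Fix $\ell$ with $2^\ell>6S^3$ and put $J_0=2\ell+m+3$. Let $J\geq J_0+\ell$, and let $j$ and a large $k$ satisfy \eqref{eq:divides}. The maps induced by the $F_{k+l}$ on $\A^s$ are finite, so each hypersurface $P_{k,l}=0$ with $j\leq l<j+J$ maps onto the next. We apply Proposition~\ref{prop:chain} to the sequences starting at the index $k+j$. As its first variable we take some $X_i$ with $i\leq r$ that occurs in $P_{k,j}$, and we choose $j_0\in[\ell,\ell+m]$. By parts (a) and (b), exactly one other variable $X_{i'}$ occurs, and $i'\leq r$. By part (c), the equations $P_{k,l}=0$ with $j+J_0\leq l\leq j+J$ define polynomial curves. These have a common type $(p,q)$, with $p,q\leq S$.

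Put $k'=k+j+J_0$, $k''=k+j+J$ and $\eta=\theta_i^q\theta_{i'}^{-p}$. Let $\kappa'$ and $\kappa''$ be the invariants $\kappa$ of the first and the last of these curves. By \eqref{eq:kappa}, $\eta^{N_{k''}}/\kappa''$ is the $(N_{k''}/N_{k'})$-th power of $\eta^{N_{k'}}/\kappa'$. For fixed $J$ this exponent is bounded, and both numbers tend to $1$ by Lemma~\ref{lem:curve}. The same lemma therefore gives, for large $k$,
$$\big|\Log(\eta^{N_{k'}}/\kappa')\big|\leq\big|\Log(\eta^{N_{k''}}/\kappa'')\big|\leq\vartheta^{-2^{J-J_0}N_{k'}/(3S)}.$$
It also shows that $\kappa'\in K$ and $h(\kappa')=o(N_{k'})$.

For each $J$ in turn, choose one such $k$, larger than all values of $k'$ chosen before, and so large that
$$h(\kappa')\leq N_{k'}/J\quad\text{and}\quad|\Theta^{N_{k'}}/\xi_{k,j+J_0}-1|\leq\exp(-JN_{k'}).$$
Keep infinitely many $J$ that give the same $(i,i',p,q)$. The numbers $\xi'_{k'}=\xi_{k,j+J_0}$ and $\kappa_{k'}=\kappa'$ are the required approximations, since $h(\xi'_{k'})/N_{k'}=h(\xi_k)/N_k$. Finally, $|\eta|=1$ by \eqref{eq:Liouville}.
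\end{proof}

To dispense with uniformity, we look at the point where a long run of integrable indices ends.

\begin{proposition}\label{prop:moduli}
If every $\f_i$ is non-integrable and $\Theta$ is algebraic, then $r\geq2$ and two of the numbers $|\theta_1|,\ldots,|\theta_r|$ are multiplicatively dependent.
\end{proposition}
\begin{proof}
Let $E\subseteq\{1,\ldots,r\}$, possibly empty, be maximal such that there are arbitrarily long runs of indices integrable for all $\f_i$ with $i\in E$ at once. Choose such runs $[k,k+J_k]$, with $k$ in an infinite set $\cK$ and $J_k\to\infty$. Let $w_{i,k}$ and $\delta_{i,k}$ be the quantities $w_k$ and $\delta_k$ of the $i$-th pair. By Lemma~\ref{lem:value}(c), $(w_{i,k})_{k\in\cK}$ is an approximation to $\theta_i$ for $i\in E$. Hence
$$\xi_k=\Theta^{N_k}\prod_{i\in E}w_{i,k}^{-n_i}$$
defines an approximation to $\prod_{i\notin E}\theta_i^{n_i}$.

Suppose first that $E\neq\{1,\ldots,r\}$. By the maximality of $E$, for $i\notin E$ the runs of integrable indices of $\f_i$ inside the intervals $[k,k+J_k]$ have bounded length. So Proposition~\ref{prop:key} applies to the pairs with $i\notin E$ and gives the conclusion.

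Suppose now that $E=\{1,\ldots,r\}$. Then $\xi_k=1$ for large $k\in\cK$. Since $\delta_{i,k}\to0$, this means that
\begin{equation}\label{eq:sum}
n_1\delta_{1,k}+\cdots+n_r\delta_{r,k}=0.
\end{equation}
Let $k^*$ be the least index $\geq k$ that is non-integrable for some $\f_i$. By Lemma~\ref{lem:value}(c),
$$\log|\delta_{i,k}|=-(1+o(1))\,m_{i,k}N_{k^*}\log|\theta_i|,$$
where the $m_{i,k}$ are positive integers and $\min_im_{i,k}\leq2\bar d$. Pass to a subsequence on which each $m_{i,k}$ has a limit $m_i$, finite or infinite. The minimum of the numbers $m_i\log|\theta_i|$ is finite. It is attained at least twice, for otherwise one term would dominate \eqref{eq:sum}. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
If $K\subset\R$, then $\bar\theta_i$ is also a B\"ottcher value of $(\f_i,a_i)$. By Lemma~\ref{lem:value}(a), $\theta_i/|\theta_i|$ is a root of unity. So (a) follows from Proposition~\ref{prop:moduli}, applied to the factors with $n_i\neq0$.

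For (b), suppose that $\theta_1^{n_1}\theta_2^{n_2}=1$ with $(n_1,n_2)\neq(0,0)$. Both exponents are non-zero since $|\theta_i|>1$. Lemma~\ref{lem:aux} with $\xi_k=1$ gives, for all large $k$, an irreducible small $P_k(X_1,X_2)$ vanishing at $(x_{1,k},x_{2,k})$. By (E1) and (E2), for all large $k$ it involves both variables and divides $P_{k+1}\circ(f_{1,k},f_{2,k})$. Thus each curve $P_k=0$ maps onto the next. As $\f_1$ has arbitrarily large non-integrable indices, Proposition~\ref{prop:chain} shows that one of these curves is a polynomial curve, and then so are all later ones.

Conversely, given the curves $\Gamma_k$, let $(p,q)$ be their common type. By Lemma~\ref{lem:curve} and \eqref{eq:kappa}, the numbers $z_k=\Log((\theta_1^q\theta_2^{-p})^{N_k}/\kappa(\Gamma_k))$ tend to $0$ and satisfy $z_{k+1}=d_kz_k$ for large $k$. So they eventually vanish. Moreover $h(\kappa(\Gamma_k))/N_k$ is constant and tends to $0$. By Kronecker's theorem, $\theta_1^q\theta_2^{-p}$ is a root of unity.
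\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and suppose that some product of integer powers of the $\theta_i$ is an algebraic number $\alpha$ that is not a root of unity. It has the approximation $\xi_k=\alpha^{N_k}$, which satisfies
\begin{equation}\label{eq:positive}
\liminf h(\xi_k)/N_k>0.
\end{equation}
Among all products $\Theta=\prod_i\theta_i^{n_i}$ having an approximation that satisfies \eqref{eq:positive}, choose one with the fewest non-zero exponents. There is at least one such exponent, because an approximation to $1$ is eventually $1$. Apply Proposition~\ref{prop:key} to the factors with non-zero exponents. Then
$$\Theta^q\,(\theta_i^q\theta_{i'}^{-p})^{-n_i}$$
has fewer non-zero exponents. It has the approximation $(\xi'_k)^q\kappa_k^{-n_i}$, which again satisfies \eqref{eq:positive}. This is a contradiction.

Assume (ii). The case $r=1$ is contained in Proposition~\ref{prop:moduli}. If $K\subset\R$, choose a maximal pairwise multiplicatively independent subfamily of the $\theta_i$. A positive power of $\prod_i\theta_i^{n_i}$ is a product of integer powers of members of this subfamily. By Theorem~\ref{thm:relations}(a), that power is $1$ or transcendental.
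\end{proof}

\section{Proof of the corollaries and remaining questions}
\subsection{Proof of Corollary~\ref{cor:height}}
The $x_k$ are integral outside a fixed finite set of places. By Lemma~\ref{lem:local}, the limit of $N_k^{-1}\log^+|x_k|_v$ exists at every place $v$, and it lies in $\Q\log p$ when $v$ is above a prime $p$. Hence $\hat H_{\f}(a)$ exists and all conjugates of $(\f,a)$ are admissible. Moreover
$$\hat H_{\f}(a)^{2[K:\Q]}=H_0\prod_\sigma\theta_\sigma\bar\theta_\sigma,$$
where $H_0\in\Qbar^*$, the product runs over the embeddings for which the estimate in \eqref{eq:noarch} fails, and $\theta_\sigma$ is a B\"ottcher value of $(\sigma(\f),\sigma(a))$. Note that $\bar\theta_\sigma$ is a B\"ottcher value of the complex conjugate pair, and that conjugate sequences have the same integrable indices.

If $\f$ is integrable, the product is algebraic by Lemma~\ref{lem:value}(b). In the other two cases we apply Theorem~\ref{thm:main} over the Galois closure of $K$. A non-empty product is greater than $1$, so it is transcendental.

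\subsection{Proof of Corollary~\ref{cor:skew}}
Put $b_k=g^{\circ k}(b)$. These points are integral outside a finite set of places. The inequality $h(b_{k+m})\leq\deg(g^{\circ m})h(b_k)+O(1)$ gives $h(b_k)=o(d^k)$. So $\f=(f_k)$ is slow, and the number in the statement is $\hat H_{\f}(a)$.

The coefficients of $R_k$ in \eqref{eq:R} are fixed polynomials in $b_k$. Hence $k$ is integrable exactly when $b_k$ lies in a certain Zariski closed set $Y\subseteq\A^n$. The descending chain of closed sets $\bigcap_{j<J}(g^{\circ j})^{-1}(Y)$ is constant from some value of $J$ on. For this $J$, a run of $J$ integrable indices forces all later indices to be integrable. Thus $\f$ is either integrable or uniformly non-integrable, and Corollary~\ref{cor:height} applies.

\subsection{Proof of Corollary~\ref{cor:quadratic}}
Put $f_{i,k}=z^2+c_{i,k}$. Since $x_{i,k}\to\infty$ and $x_{i,k+1}/x_{i,k}^2\to1$, the limit $\theta_i$ exists, exceeds $1$, and satisfies $x_{i,k}/\theta_i^{2^k}\to1$. So we have admissible pairs over $\Q$ with B\"ottcher values $\theta_i$. Formula \eqref{eq:telescope} gives the sharper estimate $x_{i,k}=\theta_i^{2^k}+o(1)$. If $\f_i$ were integrable, then $-c_{i,k+1}/2=(-c_{i,k}/2)^2$ for large $k$. As $h(c_{i,k})=o(2^k)$, the sequence $c_{i,k}$ would be eventually $0$ or eventually $-2$. Hence every $\f_i$ is non-integrable.

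By Theorem~\ref{thm:relations}(a), it suffices to exclude a relation $\theta_1^q=\theta_2^p$ with coprime positive integers $p,q$. Deleting the first term of a sequence squares its growth constant, so we may assume that $p$ and $q$ are odd. If $p=q=1$, then $x_{1,k}=x_{2,k}$ for large $k$, contrary to the hypothesis. By symmetry we may assume that $p\geq3$. Write $c_k=c_{1,k}$.

Theorem~\ref{thm:relations}(b) provides polynomial curves $\Gamma_k$, and their type is $(p,q)$ by Lemma~\ref{lem:curve}. Choose birational parametrizations $(A_k,B_k)$, of degrees $\nu_kp$ and $\nu_kq$. The map $\Gamma_k\to\Gamma_{k+1}$ is given by a polynomial $Q_k$ with
$$A_k^2+c_k=A_{k+1}\circ Q_k.$$
The degree of $Q_k$ is the order of the stabilizer of $\Gamma_k$ in the group $\{\pm1\}^2$ of sign changes. This stabilizer acts faithfully on $\A^1$, so it is cyclic and $\deg Q_k\leq2$. Since $\nu_{k+1}=2\nu_k/\deg Q_k$ is bounded, we have $\deg Q_k=2$ for large $k$. Choose the parameters so that $Q_k=z^2+b_k$. Then $z\mapsto-z$ acts on $(A_k,B_k)$ by a non-trivial sign change. As $p$ and $q$ are odd, it follows that $A_k$ is an odd polynomial, of fixed degree $n\geq3$.

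Take a large $k$ with $c_k\neq0$, and write $A_k=zH(z^2)$. Then $A_{k+1}(z)-c_k=(z-b_k)H(z-b_k)^2$. Since $A_{k+1}$ is odd, we get $b_k\neq0$ and
$$A_{k+1}^2-(z^2-b_k^2)G^2=c_k^2$$
for a polynomial $G$. Substitute $z=w+u/w$ with $u=b_k^2/4$. The two Laurent polynomials $A_{k+1}\pm(w-u/w)G$ have product $c_k^2$, so they are monomials in $w$. Therefore $A_{k+1}=\lambda D_n(z,u)$ for some $\lambda\neq0$, where the Dickson polynomial $D_n$ is defined by $D_n(w+u/w,u)=w^n+u^n/w^n$.

The identity $D_n(z,u)^2=D_n(z^2-2u,u^2)+2u^n$ now gives
$$A_{k+2}(z)=\lambda^2D_n(z-b_{k+1}-2u,u^2)+2\lambda^2u^n+c_{k+1}.$$
The coefficients of $z^{n-1}$ and $z^0$ on the left vanish. Hence $A_{k+2}=\lambda^2D_n(z,u^2)$ and $c_{k+1}=-2\lambda^2u^n$. Repeating this step with $(\lambda^2,u^2)$ in place of $(\lambda,u)$, and so on, we find that $c_{j+1}=-c_j^2/2$ for all $j>k$. So $\f_1$ is integrable, a contradiction.

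\subsection{Further comments}
We have not proved Theorem~\ref{thm:main} for several non-real orbits whose sequences are non-integrable without being uniformly so. In that situation Proposition~\ref{prop:moduli} still shows that an algebraic product with a non-zero exponent forces a multiplicative relation between two of the $|\theta_i|$. To go further by this method, one would have to control cancellation in \eqref{eq:sum} between terms of the same size. The principal parts of these terms are high powers of algebraic numbers that vary with $k$.

We also use in an essential way that all the orbits share one bounded sequence of degrees, and that a multiplicative relation keeps its shape when raised to the power $N_k$. The method therefore does not reach algebraic independence of B\"ottcher values, nor Silverman's conjecture on the transcendence of $\hat h_f(a)$.

\end{document}
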